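\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.7in,textheight=9in,centering]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{plain}[theorem]{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The Lefschetz standard conjecture and abelian varieties\\
over finite fields: a short proof}
\author{Claude}
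\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne showed that the standard conjecture of Lefschetz type over finite
fields implies the Tate conjecture for abelian varieties over finite fields
and the standard conjecture of Hodge type for abelian varieties in
characteristic $p$. We obtain both conclusions at once by moving a product of
divisors in a family of abelian varieties that cannot degenerate. The proof
uses neither compactified moduli spaces nor tannakian categories.
\end{abstract}

\tableofcontents\bigskip

Varieties other than the bases of families are smooth, connected, and
projective, and cycles have rational coefficients. We write $\F$ for an
algebraic closure of $\F_p$. The \emph{classical} cohomology theories in
characteristic $p$ are the $\ell$-adic theories, $\ell\neq p$, and the
crystalline theory.

Let $X$ have dimension $d$, let $L$ be an ample class, and let $2r\le d$. The
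\emph{Lefschetz standard conjecture} asserts that the hard Lefschetz
isomorphism $L^{d-2r}\colon H^{2r}(X)\to H^{2d-2r}(X)$ is bijective on
algebraic classes. The \emph{Hodge standard conjecture} asserts that
$(-1)^rL^{d-2r}x^2>0$ for every nonzero algebraic class $x\in H^{2r}(X)$ that
is primitive, i.e., killed by $L^{d-2r+1}$. For $X$ over $\F$, the \emph{full
Tate conjecture} asserts that, for each model $X_0/\F_q$ and each $r$, the
order of the pole of $Z(X_0,t)$ at $q^{-r}$ is the rank of the group of cycles
of codimension $r$ on $X_0$ modulo numerical equivalence.

Our purpose is to give a simple proof of the main result of Milne 2020
(Theorem~2 there).

\begin{maintheorem}\label{T1}
Assume that, for one $\ell\ne p$, the Lefschetz standard conjecture holds in
$\ell$-adic cohomology for the total spaces of polarized abelian schemes over
smooth projective curves over $\F$. Then
\begin{enumerate}
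\item every abelian variety over $\F$ satisfies the full Tate conjecture;
\item every abelian variety over an algebraically closed field of
characteristic $p$ satisfies the Hodge standard conjecture, for every
classical cohomology theory.
\end{enumerate}
\end{maintheorem}

The same construction, combined with the reduction to the CM case due to
Deligne and Andr\'e, gives the companion statement (ibid., Theorem~1). See
\ref{aa} for the definition.

\begin{maintheorem}\label{T2}
If the Lefschetz standard conjecture holds for all varieties over the
algebraic closures of finite fields, then every Hodge class on a complex
abelian variety is almost-algebraic.
\end{maintheorem}

We do not treat the third theorem of that paper, whose hypothesis is the Tate
conjecture for all varieties.

Milne's proof of Theorem~\ref{T1} has three large components. The first shows
that Hodge classes become algebraic modulo $p$. It uses Deligne's family of
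abelian varieties of split Weil type, which degenerates, and so it needs the
analysis in Andr\'e 2006 of the boundary of the minimal compactification
modulo $p$. The second and third are the tannakian arguments of Milne 1999 and
Milne 2002, which lead from there to (a) and to (b). A proof of the Hodge
conjecture for CM abelian varieties has recently been released (OpenAI 2026).
It replaces the first component and removes the hypothesis, but it is much
harder, and it relies on the other two to reach (a) and (b); see Milne 2026.

We use none of the three. A Tate class is a sum of pull-backs of determinant
classes on products of $2r$ CM abelian varieties. A counting argument, which
takes the place of the equality of groups $P=L\cap S$ in Milne 1999, lets us
assume that each embedding of the CM field lies in exactly $r$ of the $2r$
types. We then deform only \emph{half} of the product, namely, the $r$ factors
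whose types contain one chosen embedding. This half cannot degenerate, and it
deforms to the conjugate of the other half, where the class is a product of
divisors. The number whose sign is at issue in (b) does not change along the
way.

Several ingredients are borrowed. The passage to determinant classes follows
Pohlmann 1968 and Andr\'e 1992, and decompositions into CM lines were used
over $\F$ by Clozel 1999 and Ancona 2021. Deforming Weil classes is the method
of Deligne 1982. That the Lefschetz conjecture lets algebraic classes move is
due to Abdulali 1994 and Andr\'e 1996, 2006. The absence of degeneration is an
easy case of a phenomenon studied by Morita 1975 (see also Vasiu 2008 and Lan
2013, 5.3.3). Halving the list of types, and comparing two orthogonal bases of
a hermitian plane that is definite at one place, occur over $\C$ in OpenAI
2026, where they serve to construct a period of theta series.

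Sections 1 and 2 prove Theorem~\ref{T1}, and Section 3 proves
Theorem~\ref{T2}. Section 4 explains how our argument shortens the
unconditional proof as well.

\section{Weil classes over $\F$}

In this section and the next, we assume the hypothesis of Theorem~\ref{T1}. It
enters only in Lemma~\ref{move}.

We fix isomorphisms $\overline{\Q}_\ell\simeq\C$ and $\Z_\ell(1)\simeq\Z_\ell$,
so that $H^*(X)=H^*_{\mathrm{et}}(X,\overline{\Q}_\ell)$ is a complex vector
space and Tate twists can be omitted. A \emph{complex cycle} is a combination
$Z=\sum c_kZ_k$ of subvarieties with $c_k\in\C$. Its class is $[Z]$, and its
conjugate is $\bar Z=\sum\bar c_kZ_k$. We do not know yet that $[Z]$
determines $[\bar Z]$. Abelian varieties are taken up to isogeny, and a
polarization is identified with its ample class.

\subsection*{Positivity}

\begin{plain}\label{form}
Let $(A,\eta)$ be a polarized abelian variety of dimension $g$. Then
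$H^*(A)=\bigwedge H^1(A)$, and $\eta=\sum_{i=1}^g e_ie'_i$ for some basis of
$H^1(A)$. The alternating form $\langle\ ,\ \rangle$ for which this basis is
symplectic, $\langle e_i,e'_i\rangle=1$, depends only on $\eta$. We extend it
to $H^n(A)$ by
\[
\langle x_1\cdots x_n,\;y_1\cdots y_n\rangle=\det\langle x_i,y_j\rangle .
\]
For $2r\le g$, the class $e_1\cdots e_{2r}$ is killed by $\eta^{g-2r+1}$. Thus
a product of $2r$ vectors from an isotropic subspace is primitive. For
primitive $x,y\in H^{2r}(A)$,
\begin{equation}\label{weil}
(-1)^r\,\frac{\eta^{g-2r}}{(g-2r)!}\,xy=\langle x,y\rangle\,\frac{\eta^g}{g!}.
\end{equation}
Indeed, both sides are invariant forms on an irreducible representation of the
symplectic group, and both equal $\eta^g/g!$ when $x=e_1\cdots e_{2r}$ and
$y=e'_1\cdots e'_{2r}$.
\end{plain}

\begin{plain}\label{pos}
Let $E\subset\C$ be a CM field, Galois over $\Q$ with group $G$, and let
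$\iota\in G$ be complex conjugation. An \emph{$E$-variety} is a polarized
abelian variety $B$ with an action of $E$ on which the Rosati involution
induces $\iota$. Its \emph{rank} is $n=2\dim B/[E:\Q]$. We have
$H^1(B)=\bigoplus_{\sigma\in G}H^1(B)_\sigma$, where $E$ acts on
$H^1(B)_\sigma$ through $\sigma$. Each summand has dimension $n$, and
$H^1(B)_\sigma$ is orthogonal to $H^1(B)_\tau$ unless $\tau=\iota\sigma$. Put
\[
W_\sigma(B)=\textstyle\bigwedge^nH^1(B)_\sigma\subset H^n(B).
\]
We call an $E$-variety $B$ of even rank \emph{positive} if it carries a
complex cycle $Z$ such that
\[
[Z]\in W_1(B),\qquad[\bar Z]\in W_\iota(B),\qquad
\langle[Z],[\bar Z]\rangle\in\R_{>0}.
\]
Products are given the diagonal action and the product polarization. A product
of positive $E$-varieties is positive: take the product of the cycles.

In rank one, $E$ is its own commutant, so two polarizations compatible with
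the action differ by a totally positive element of $E$. The resulting pairings
of $H^1_1$ with $H^1_\iota$ differ by a positive real factor. Hence the
positivity of a product of $E$-varieties of rank one does not depend on the
polarizations of the factors.
\end{plain}

\begin{lemma}\label{base}
Let $A$ be an $E$-variety of rank one, and let $\bar A$ be $A$ with the
conjugate action of $E$. Then $A\times\bar A$ is positive.
\end{lemma}

\begin{proof}
Choose $e\in H^1(A)_1$ and $e'\in H^1(A)_\iota$ with $\langle e,e'\rangle=1$.
The divisor class $(p_1+p_2)^*\eta-p_1^*\eta-p_2^*\eta$ on $A\times A$ lies in
$H^1(A)\otimes H^1(A)$, and equals $e\otimes e'-e'\otimes e$ plus terms from
the other eigenspaces. Let $E\otimes\C$ act through the first factor. Its
idempotents belonging to $1$ and to $\iota$ have conjugate coefficients.
Applying them, we get a complex divisor $Z$ with $[Z]=e\otimes e'$ and
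$[\bar Z]=-e'\otimes e$. These classes lie in $W_1(A\times\bar A)$ and
$W_\iota(A\times\bar A)$, and their pairing is
$-\langle e,e'\rangle\langle e',e\rangle=1$.
\end{proof}

\subsection*{Variation in a family}

\begin{lemma}\label{move}
Let $f\colon X\to C$ be a polarized abelian scheme of relative dimension
$g\geq2r$ over a smooth connected projective curve over $\F$, and let
$s,t\in C(\F)$. There is a linear map $u\colon H^{2r}(X_s)\to H^{2r}(X_t)$
that preserves algebraic classes and sends $x_s$ to $x_t$ for every global
section $x$ of $R^{2r}f_*\overline{\Q}_\ell$ that is primitive on the fibres.
\end{lemma}

\begin{proof}
Multiplication by $2$ on $X/C$ acts as $2^b$ on
$H^a(C,R^bf_*\overline{\Q}_\ell)$. The Leray spectral sequence therefore
degenerates, and restriction to the fibres identifies the $2^i$-eigenspace of
$[2]^*$ in $H^i(X)$ with $H^0(C,R^if_*\overline{\Q}_\ell)$. In this way we
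regard $x$ as a class on $X$.

Let $\eta\in H^2(X)$ be half the class of $(1,\lambda)^*\mathcal P$, where
$\lambda$ is the polarization and $\mathcal P$ is the Poincar\'e bundle. It
induces the polarization on each fibre, and $[2]^*\eta=4\eta$. The class
$\eta^{g-2r+1}x$ lies in the eigenspace just described and vanishes on the
fibres, so it is zero. Let $\varphi$ be the class of a fibre, and choose $m>0$
so that $L=\eta+m\varphi$ is ample. Write $j_s$ for the inclusion of $X_s$,
and put $c=m(g-2r+1)$. As $\varphi^2=0$,
\[
L^{g-2r+1}x=c\,\varphi\,\eta^{g-2r}x=c\,j_{s*}(\eta_s^{g-2r}x_s).
\]
Since $\dim X=g+1$, the map $L^{g-2r+1}$ on $H^{2r}(X)$ is the hard Lefschetz
isomorphism. By hypothesis, its inverse preserves algebraic classes. Take
$u=c\,j_t^*\circ(L^{g-2r+1})^{-1}\circ j_{s*}\circ\eta_s^{g-2r}$.
\end{proof}

A \emph{family} of $E$-varieties will mean a polarized abelian scheme with an
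action of $\mathcal O_E$ on which the Rosati involution induces $\iota$.

\begin{corollary}\label{const}
In a family of $E$-varieties of rank $2r$ over a connected projective
$\F$-scheme, if one closed fibre is positive, then all are.
\end{corollary}

\begin{proof}
Any two closed points are joined by a chain of irreducible curves. After
normalizing, we may suppose that the base is a smooth projective curve. The
lines $W_1$ and $W_\iota$ form lisse sheaves of rank one, defined over a
finite field. By class field theory, such a sheaf has finite geometric
monodromy (Deligne 1980, 1.3.4), so we may pass to a finite cover on which
both are constant. Their sections are primitive by \ref{form}.

Let $Z=\sum c_kZ_k$ exhibit the positivity of $X_s$. Choose cycles $Y_k$ on
$X_t$ with $[Y_k]=u[Z_k]$, and put $Y=\sum c_kY_k$. Then $[Y]=u[Z]$ and
$[\bar Y]=u[\bar Z]$ are the values at $t$ of the sections through $[Z]$ and
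$[\bar Z]$. The pairing of two global sections is constant, so $Y$ exhibits
the positivity of $X_t$.
\end{proof}

\subsection*{A family without degeneration}

\begin{plain}\label{cm}
Let $\Qal\subset\C$ be the field of algebraic numbers, and fix a prime $w$ of
$\Qal$ with residue field $\F$. We identify a CM type $\Phi\subset G$ with its
characteristic function, and put $\bar\Phi=1-\Phi$. There is an $E$-variety
$\tilde A_\Phi$ of rank one over $\Qal$ on whose Lie algebra $E$ acts through
$\Phi$. Apart from its polarization, it is unique up to $E$-isogeny. It has
good reduction at $w$, and we call the reduction $A_\Phi$. We may take
$A_{\bar\Phi}=\bar A_\Phi$. We shall use three classical theorems.
\begin{enumerate}
\item (Shimura and Taniyama; Tate 1968, Lemme 5.) Over a sufficiently large
field $\F_q$, the Frobenius endomorphism of $A_\Phi$ is an element
$\pi_\Phi\in\mathcal O_E$ with $\pi_\Phi\bar\pi_\Phi=q$. For each prime
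$v\mid p$ of $E$,
\[
\frac{\operatorname{ord}_v\pi_\Phi}{\operatorname{ord}_vq}
=\frac{|\Phi\cap G_v|}{|G_v|},\qquad
G_v=\{\sigma\in G\mid\sigma^{-1}(w)=v\}.
\]
\item (Tate 1966.) For abelian varieties $A,B$ over $\F_q$, the space
$\Hom(A,B)\otimes\Q_\ell$ consists of all linear maps $V_\ell A\to V_\ell B$
commuting with Frobenius.
\item (Honda; Tate 1968, Th\'eor\`eme 2.) Every abelian variety over $\F$ is
isogenous to the reduction of a CM abelian variety. On inducing the CM types
to a large field $E$, we see that it is an isogeny factor of a product of
varieties $A_\Phi$.
\end{enumerate}
\end{plain}

\begin{proposition}\label{family}
Let $\Phi_1,\dots,\Phi_r$ and $\Psi_1,\dots,\Psi_r$ be CM types with
$\sum\Phi_i=\sum\Psi_i$, and assume that this function $\mu$ vanishes
somewhere on $G$. Then $\prod A_{\Phi_i}$ and $\prod A_{\Psi_i}$, with
suitable polarizations on the factors, are fibres of one family of
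$E$-varieties over a connected projective $\F$-scheme.
\end{proposition}

\begin{proof}
\emph{The family over $\C$.} Define the type of a nonzero totally imaginary
$\xi\in E$ to be $\{\sigma\mid\operatorname{Im}\sigma(\xi)>0\}$. By weak
approximation, there is a $\xi_i$ of type $\Phi_i$. Give $V=E^r$ the
skew-hermitian form $h(x,y)=\sum\xi_ix_i\bar y_i$. On
$V_\sigma=V\otimes_{E,\sigma}\C$, the hermitian form $h/\sqrt{-1}$ has
signature $(\mu(\sigma),r-\mu(\sigma))$. Now $\mu\ge1$ on $\Psi_1$, and $V$ is
dense in $V_\R=\prod_{\sigma\in\Psi_1}V_\sigma$, so there is a $y_1\in V$ with
$h(y_1,y_1)$ of type $\Psi_1$. Continuing in $y_1^\perp$, with $\mu-\Psi_1$ in
place of $\mu$, we obtain a second orthogonal basis of $V$, with types
$\Psi_1,\dots,\Psi_r$.

Let $\psi=\Tr_{E/\Q}h$, and let $D$ be the space of $E$-linear complex
structures $J$ on $V_\R$ such that $\psi(x,Jy)$ is symmetric and positive
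definite. To give $J$ is to split each $V_\sigma$ orthogonally into a positive
and a negative subspace. Thus $D$ is homogeneous under a product of unitary
groups, and is connected. An $\mathcal O_E$-lattice $\Lambda\subset V$ on
which $\psi$ is integral defines a holomorphic family of $E$-varieties
$(V_\R,J)/\Lambda$ over $D$. On their Lie algebras, $\sigma$ has multiplicity
$\mu(\sigma)$. An orthogonal basis of $V$ determines a point of $D$, and our
two bases give the fibres $\prod\tilde A_{\Phi_i}$ and
$\prod\tilde A_{\Psi_i}$.

Let $M$ be the moduli scheme over $\Z_{(p)}$ for families of $E$-varieties of
this dimension and degree of polarization, with a sufficiently fine level
structure prime to $p$. It is finite over Mumford's moduli scheme of polarized
abelian varieties, hence quasi-projective (Mumford 1965, 7.9; cf.\ Kottwitz
1992, \S5). We need nothing about its local structure, so $p$ may ramify in
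$E$ or divide the degree. The image of $D$ lies in a single connected
component $M^0$ of $M_\C$. This component and our two CM points are defined
over a number field $K\supset E$. Let $R$ be the local ring of $K$ at $w$, and
let $\mathcal S$ be the reduced closure of $M^0$ in $M_R$.

\emph{The scheme $\mathcal S$ is proper over $R$.} It suffices to check the
valuative criterion for discrete valuation rings $R'\supset R$ whose generic
point maps into the dense open subscheme $M^0$, and we are free to enlarge
$R'$ (EGA II, 7.3.10). Let $B$ be the corresponding abelian variety over the
field of fractions of $R'$. By the semistable reduction theorem, we may
suppose that $R'$ is complete with algebraically closed residue field, and
that $B$ extends, with its $\mathcal O_E$-action, to a semi-abelian scheme
$\mathcal B$. The maximal torus $T$ of the special fibre lifts uniquely to the
formal completion of $\mathcal B$ (SGA 3, IX, 3.6). This gives an
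$\mathcal O_E$-linear injection
\[
X_*(T)\otimes_\Z R'\hookrightarrow\Lie\mathcal B .
\]
If $T\ne0$, then $X_*(T)\otimes\Q$ is a nonzero $E$-vector space, and so every
$\sigma\in G$ occurs in $\Lie B$. But the multiplicities in the Lie algebra
are constant on $M^0$, hence equal to $\mu$, and $\mu$ has a zero. Therefore
$T=0$ and $\mathcal B$ is an abelian scheme. The polarization and the level
structure extend to it, which gives the required $R'$-point.

Thus $\mathcal S$ is projective and flat over $R$, with geometrically
connected generic fibre. By Zariski's connectedness theorem (EGA III, 4.3),
$\mathcal S_\F$ is connected. It contains the reductions of the two CM points.
\end{proof}

\begin{corollary}\label{balanced}
If $\Phi_1+\dots+\Phi_{2r}$ is the constant function $r$, then
$\prod A_{\Phi_i}$ is positive.
\end{corollary}

\begin{proof}
Exactly $r$ of the types contain $1\in G$; let them be $\Phi_1,\dots,\Phi_r$.
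Then $\sum_{i\le r}\Phi_i=\sum_{i>r}\bar\Phi_i$, and this function vanishes at
$\iota$. Multiply the family given by \ref{family} by the constant factor
$\prod_{i>r}A_{\Phi_i}$. One fibre of the result is
$\prod_{i\leq 2r}A_{\Phi_i}$. Another is
$\prod_{i>r}(\bar A_{\Phi_i}\times A_{\Phi_i})$, which is positive by
\ref{pos} and \ref{base}. Now apply \ref{const}.
\end{proof}

\subsection*{Changing the CM types}

\begin{theorem}\label{key}
If $\pi_{\Phi_1}\cdots\pi_{\Phi_{2r}}=q^r$, then $\prod A_{\Phi_i}$ is
positive.
\end{theorem}

\begin{proof}
By \ref{cm}(a), $\sum_i|\Phi_i\cap G_v|=r|G_v|$ for each $v\mid p$. We
construct CM types $\Phi'_i$ such that
\[
|\Phi'_i\cap G_v|=|\Phi_i\cap G_v|\quad\text{for all }i,v,
\qquad\text{and}\qquad\textstyle\sum_i\Phi'_i=r .
\]
The sets $G_v$ partition $G$, and $\iota G_v=G_{\iota v}$, so we can treat
each pair $\{v,\iota v\}$ separately.

If $v=\iota v$, then every CM type contains half of $G_v$. Let
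$\Phi'_i\cap G_v$ be $\Phi_1\cap G_v$ for $i\le r$ and $\bar\Phi_1\cap G_v$
for $i>r$.

If $v\ne\iota v$, list the elements of $G_v$ in some order, and write this
list $r$ times in succession. Cut the resulting sequence into consecutive
segments of lengths $|\Phi_i\cap G_v|$, $i=1,\dots,2r$. No segment is longer
than $|G_v|$, so none has a repeated element. Let $\Phi'_i\cap G_v$ be the
$i$th segment; this determines $\Phi'_i\cap G_{\iota v}$. Each element of
$G_v$ lies in $r$ of the new types, and its conjugate lies in the other $r$.

By \ref{cm}(a), $\pi_{\Phi'_i}/\pi_{\Phi_i}$ has absolute value $1$ at every
place of $E$, so it is a root of unity. After enlarging $q$, we have
$\pi_{\Phi'_i}=\pi_{\Phi_i}$. The spaces $V_\ell A_{\Phi_i}$ and
$V_\ell A_{\Phi'_i}$ are free of rank one over $E\otimes\Q_\ell$, and any
isomorphism of these modules now commutes with Frobenius. By \ref{cm}(b),
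there is a nonzero $E$-linear homomorphism $A_{\Phi_i}\to A_{\Phi'_i}$. It is
an isogeny, because its image has an action of $E$ and hence dimension at
least $[E:\Q]/2$. The theorem follows from \ref{balanced}, applied to the
$\Phi'_i$, and the last sentence of \ref{pos}.
\end{proof}

\section{Proof of Theorem 1}

\begin{plain}\label{tate}
Let $A$ be an abelian variety of dimension $g$ over $\F$, and let $\pi$ be the
Frobenius endomorphism of a model over $\F_q$. Let $T^r(A)\subset H^{2r}(A)$
be the space of classes fixed by some power of $\pi^*/q^r$. It is defined in
every classical theory, and it contains the algebraic classes. The action of
$\pi$ is semisimple, and its characteristic polynomial is the same in all the
theories. Hence $\dim T^r(A)$ is independent of the theory, and the cup
product puts $T^r(A)$ and $T^{g-r}(A)$ in perfect duality.
\end{plain}

\begin{proposition}\label{basis}
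Let $P=\prod_jA_{\Psi_j}$, with a product polarization. There are complex
cycles $Z_I$ on $P$ whose classes form a basis of $T^r(P)$ and for which the
matrix $\bigl(\langle[Z_I],[\bar Z_J]\rangle\bigr)$ is diagonal with positive
diagonal entries.
\end{proposition}

\begin{proof}
We may suppose that $r>0$. Choose a generator $e_{j,\sigma}$ for each line
$H^1(A_{\Psi_j})_\sigma$. For each set
$I=\{(j_1,\sigma_1),\dots,(j_{2r},\sigma_{2r})\}$ of $2r$ distinct pairs,
listed in some fixed order, put
\[
e_I=e_{j_1,\sigma_1}\cdots e_{j_{2r},\sigma_{2r}},\qquad
e'_I=e_{j_1,\iota\sigma_1}\cdots e_{j_{2r},\iota\sigma_{2r}}.
\]
By the orthogonality in \ref{pos}, $\langle e_I,e'_J\rangle=0$ for $I\ne J$,
and
\begin{equation}\label{gram}
\langle e_I,e'_I\rangle=
\prod\nolimits_i\langle e_{j_i,\sigma_i},e_{j_i,\iota\sigma_i}\rangle .
\end{equation}
The $e_I$ form a basis of $H^{2r}(P)$ consisting of eigenvectors for
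Frobenius. After $q$ has been enlarged, $T^r(P)$ is spanned by those with
$\prod_i\sigma_i(\pi_{\Psi_{j_i}})=q^r$.

Fix such an $I$. Let $A_i$ be $A_{\Psi_{j_i}}$ with its action of $E$ composed
with $\sigma_i^{-1}$. Then $A_i=A_{\Phi_i}$ with
$\Phi_i=\Psi_{j_i}\sigma_i^{-1}$ and
$\pi_{\Phi_i}=\sigma_i(\pi_{\Psi_{j_i}})$. By Theorem~\ref{key},
$B=\prod A_i$ is positive; let $Z$ be a cycle exhibiting this. The lines
$W_1(B)$ and $W_\iota(B)$ are generated by $\bigotimes_ie_{j_i,\sigma_i}$ and
$\bigotimes_ie_{j_i,\iota\sigma_i}$, and the pairing of these generators is
the right side of (\ref{gram}). The map $\alpha\colon P\to B$ whose $i$th
component is the $j_i$th projection pulls them back to $e_I$ and $e'_I$. Hence
$Z_I=\alpha^*Z$ satisfies $[Z_I]\in\C e_I$, $[\bar Z_I]\in\C e'_I$, and
$\langle[Z_I],[\bar Z_I]\rangle=\langle[Z],[\bar Z]\rangle>0$.
\end{proof}

\subsection*{The Tate conjecture}

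Let $A$ be an abelian variety of dimension $g$ over $\F$. By \ref{cm}(c),
$A\times A'$ is isogenous to a product $P$ as in \ref{basis} for some $A'$.
Pulling a class back to $A\times A'$ and restricting it to $A\times0$, we see
that algebraic classes span $T^r(A)$ for every $r$.

By \ref{tate}, there are then cycles $Y_1,\dots,Y_n$ of codimension $r$ and
$Y'_1,\dots,Y'_n$ of codimension $g-r$, with $n=\dim T^r(A)$, whose
intersection matrix is invertible. In any classical theory their classes are
independent, and so they are bases of $T^r$ and $T^{g-r}$. The coordinates of
the class of a cycle $Y$ in the first basis are rational numbers, determined
by the intersection numbers $Y\cdot Y'_i$. Therefore, in every classical
theory, \emph{homological and numerical equivalence agree on $A$, and the
space $N^r(A)$ of cycles modulo this equivalence is a $\Q$-structure on
$T^r(A)$.}

Let $A_0$ be a model of $A$ over $\F_q$. By averaging, the numerical classes
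on $A_0$ are the Galois invariants in $N^r(A)$. Their rank is thus the
dimension of the invariants in $T^r(A)$. By semisimplicity, this is the
multiplicity of $q^r$ as an eigenvalue of Frobenius on $H^{2r}(A)$, which is
the order of the pole of $Z(A_0,t)$ at $q^{-r}$. This proves (a).

\subsection*{The Hodge standard conjecture}

We claim that, for every polarized abelian variety $(A,\eta)$ over $\F$,
\begin{equation}\label{definite}
\langle z,z\rangle_\eta>0\quad\text{for all nonzero }z\in N^r(A)\otimes\R .
\end{equation}
First take $A=P$, with the product polarization $\eta_0$ of \ref{basis}. We
now know that the $Z_I$ form a basis of $N^r(P)\otimes\C$. If $z=\sum c_IZ_I$
is real, then also $z=\sum\bar c_I\bar Z_I$, and so
\[
\langle z,z\rangle=\sum|c_I|^2\,\langle[Z_I],[\bar Z_I]\rangle>0 .
\]

Next let $\eta$ be any polarization of $P$. Relative to $\eta_0$ and its
Rosati involution $\dagger$, it corresponds to a positive symmetric element of
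$\End(P)\otimes\R$, which we can write as $b^\dagger b$ with $b$ invertible.
Every $b\in\End(P)\otimes\R$ acts on $H^1(P)$, and hence defines an
endomorphism $b^*$ of the algebra $H^*(P)$. This preserves $N^r(P)\otimes\R$,
and $b^*\eta_0$ is the class corresponding to $b^\dagger b$: both statements
hold for rational $b$, and so for all $b$ by continuity. Thus
$\eta=b^*\eta_0$, and
$\langle b^*z,b^*z\rangle_\eta=\langle z,z\rangle_{\eta_0}$. This gives
(\ref{definite}) for $(P,\eta)$.

For general $(A,\eta)$, choose $A'$ as before and polarize it. Pull-back from
$A$ to $A\times A'$ is injective and preserves the form, so the claim follows.

Together, (\ref{weil}) and (\ref{definite}) prove (b) over $\F$ for our $\ell$.
They prove it for all classical theories, because these have the same ring
$N^*(A)$ of algebraic classes.

Finally, let $A$ be defined over any algebraically closed field of
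characteristic $p$, and let $Y$ be a cycle whose class is nonzero and
primitive. Spread out $A$, $\eta$, and $Y$ over a smooth connected
$\F$-scheme. The class of a cycle on this abelian scheme gives a section of a
lisse sheaf or, in the crystalline case, a horizontal section of an exterior
power of the Dieudonn\'e isocrystal, compatibly with base change (Berthelot et
al.\ 1982, 2.5). It therefore vanishes on one geometric fibre if and only if
it vanishes on all. Applying this to $Y$ and to $\eta^{g-2r+1}Y$, we find that
$Y$ is nonzero and primitive on a closed fibre. The number $\eta^{g-2r}Y^2$ is
the same on all fibres. This completes the proof of Theorem~\ref{T1}.\qed

\section{Proof of Theorem 2}

In this section, varieties are over $\C$, cohomology is Betti cohomology, and
we assume the hypothesis of Theorem~\ref{T2}.

\begin{plain}\label{aa}
A variety $X$ and an absolute Hodge class $\gamma$ on it spread out over a
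subring of $\C$ that is smooth over $\Z$. At each closed point, $\gamma$ then
has a specialization in each classical cohomology of the geometric fibre (the
crystalline one coming from its de Rham component). We call $\gamma$
\emph{almost-algebraic} if, at each closed point of a dense open subset, these
specializations are the classes of one cycle. Such classes include the
algebraic classes, and they are stable under $\Q$-linear combinations,
products, pull-back, and push-forward.
\end{plain}

\begin{lemma}\label{theta}
Let $d=\dim X$ and $i\le d$. The inverse $\theta^i$ of
$L^{d-i}\colon H^i(X)\to H^{2d-i}(X)$, extended by zero in the other degrees,
is an almost-algebraic correspondence.
\end{lemma}

\begin{proof}
It is absolutely Hodge (Deligne 1982, 2.1), and it specializes to the
corresponding operator on each fibre $X_s$. The Lefschetz conjecture for
$X_s\times X_s$ gives a cycle $\nu$ that inverts $L^{d-i}$ on $H^i_\ell(X_s)$
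for one $\ell$ (Kleiman 1994, 4-1). By Katz and Messing 1974, Theorem 2, the
characteristic polynomial of an algebraic correspondence on $H^i(X_s)$ is the
same in all classical theories, and each K\"unneth projector is given in all
of them by one cycle. Hence $\kappa=1-\nu L^{d-i}$ is nilpotent on $H^i(X_s)$
in every theory. For large $n$, the cycle $(1+\kappa+\dots+\kappa^n)\nu$,
composed with the projector onto $H^{2d-i}$, induces $\theta^i$ in every
theory.
\end{proof}

The next argument is that of Andr\'e 1996, \S5.

\begin{lemma}\label{open}
Let $f\colon X\to S$ be a smooth projective family of varieties over a smooth
connected quasi-projective base, and let $\gamma$ be a section of
$R^{2r}f_*\Q$. If $\gamma_s$ is almost-algebraic for one $s\in S(\C)$, then
$\gamma_t$ is almost-algebraic for all $t\in S(\C)$.
\end{lemma}

\begin{proof}
Let $\bar X$ be a smooth projective compactification of $X$, and let
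$u=j_s^*\colon H^{2r}(\bar X)\to H^{2r}(X_s)$. By the theorem of the fixed
part (Deligne 1971, 4.1.1), $\gamma_s$ lies in the image of $u$.

On a variety of dimension $d$, put ${*}(L^jx)=(-1)^{r-j}L^{d-2r+j}x$ for $x$
primitive of degree $2r-2j$. By the Hodge--Riemann relations,
$\int x\cdot{*}y$ polarizes $H^{2r}$. The operator $*$ and its inverse are
noncommutative polynomials over $\Q$ in $L$ and the $\theta^i$, because the
Lefschetz projectors are. Thus the adjoint $u^\dagger={*}^{-1}j_{s*}{*}$ is
almost-algebraic. As $u$ is a morphism of polarized Hodge structures,
$uu^\dagger$ is invertible on the image of $u$, with inverse
$\rho(uu^\dagger)$ for some polynomial $\rho$ over $\Q$. The class
$u^\dagger\rho(uu^\dagger)\gamma_s$ on $\bar X$ is almost-algebraic. It
restricts to $\gamma_s$ on $X_s$, and hence to $\gamma_t$ on $X_t$.
\end{proof}

We now prove the theorem. A Hodge class on an abelian variety extends to a
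family of Hodge classes on a polarized abelian scheme, over a base as in
\ref{open}, that has a CM fibre (Deligne 1982, 6.1). By \ref{open}, it
suffices to treat CM abelian varieties, and hence products
$P=\prod_j\tilde A_{\Psi_j}$.

Use the notation of the proof of \ref{basis}. The complex span of the Hodge
classes in $H^{2r}(P)$ is stable under $\prod_jE^\times$, which acts on the
lines $\C e_I$ through distinct characters. It is therefore a sum of some of
these lines. It is also stable under automorphisms of the coefficient field
$\C$. So, if it contains $e_I$, then $\prod_ie_{j_i,\tau\sigma_i}$ has type
$(r,r)$ for every $\tau\in G$. This says that $\sum\Phi_i=r$.

The proof of \ref{balanced} applies over $\C$, with almost-algebraic classes
in place of cycles. The base of the family is now $\mathcal S_\C$, and
\ref{theta} supplies the hypothesis in \ref{move}. The monodromy in
\ref{const} is finite because it acts through elements $a\in\mathcal O_E$ with
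$a\bar a=1$, and these are roots of unity. We conclude that
$W_1(\prod\tilde A_{\Phi_i})$, and hence its pull-back $\C e_I$, lies in the
complex span of the almost-algebraic classes. The Hodge classes and the
almost-algebraic classes are thus subspaces of $H^{2r}(P,\Q)$ with the same
complex span, and so they coincide.\qed

\section{An unconditional variant}

The proof of Theorem~\ref{T1} uses its hypothesis only by way of
Corollary~\ref{balanced}. That corollary also follows from the Hodge
conjecture for CM abelian varieties. Indeed, let
$\tilde B=\prod\tilde A_{\Phi_i}$ with $\sum\Phi_i=r$. Then
$\bigoplus_\sigma W_\sigma(\tilde B)$ is defined over $\Q$ and has type
$(r,r)$. Under the Hodge conjecture, a generator of $W_1(\tilde B)$ is the
class of a complex cycle $Z$ whose components are defined over $\Qal$. Its
complex conjugate is $[\bar Z]\in W_\iota(\tilde B)$, and
$\langle[Z],[\bar Z]\rangle>0$ by (\ref{weil}) and the Hodge--Riemann
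relations. Now specialize $Z$ at $w$.

Thus, granted the main theorem of OpenAI 2026, Theorem~\ref{key} and Section 2
prove (a) and (b) unconditionally, without the results of Milne 1999 and 2002.

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}
\setlength{\parskip}{2pt}

\noindent\hspace*{-1.5em}Abdulali, S. 1994. Algebraic cycles in families of
abelian varieties. \emph{Canad. J. Math.} 46.

Ancona, G. 2021. Standard conjectures for abelian fourfolds. \emph{Invent.
Math.} 223.

Andr\'e, Y. 1992. Une remarque \`a propos des cycles de Hodge de type CM.
\emph{S\'eminaire de Th\'eorie des Nombres, Paris, 1989--90}. Birkh\"auser.

Andr\'e, Y. 1996. Pour une th\'eorie inconditionnelle des motifs. \emph{Publ.
Math. IH\'ES} 83.

Andr\'e, Y. 2006. D\'eformation et sp\'ecialisation de cycles motiv\'es;
Cycles de Tate et cycles motiv\'es sur les vari\'et\'es ab\'eliennes en
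caract\'eristique $p>0$. \emph{J. Inst. Math. Jussieu} 5.

Berthelot, P., Breen, L., and Messing, W. 1982. \emph{Th\'eorie de Dieudonn\'e
cristalline II}. Lecture Notes in Math. 930.

Clozel, L. 1999. Equivalence num\'erique et \'equivalence cohomologique pour
les vari\'et\'es ab\'eliennes sur les corps finis. \emph{Ann. of Math.} 150.

Deligne, P. 1971. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40.

Deligne, P. 1980. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52.

Deligne, P. 1982. Hodge cycles on abelian varieties. In Lecture Notes in Math.
900.

Demazure, M. and Grothendieck, A. 1970. \emph{Sch\'emas en groupes II} (SGA 3).
Lecture Notes in Math. 152.

Grothendieck, A. 1961. \'El\'ements de g\'eom\'etrie alg\'ebrique II, III
(EGA). \emph{Publ. Math. IH\'ES} 8, 11.

Katz, N. and Messing, W. 1974. Some consequences of the Riemann hypothesis for
varieties over finite fields. \emph{Invent. Math.} 23.

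Kleiman, S. 1994. The standard conjectures. In \emph{Motives}, Proc. Sympos.
Pure Math. 55, Part 1.

Kottwitz, R. 1992. Points on some Shimura varieties over finite fields.
\emph{J. Amer. Math. Soc.} 5.

Lan, K.-W. 2013. \emph{Arithmetic compactifications of PEL-type Shimura
varieties}. Princeton.

Milne, J. S. 1999. Lefschetz motives and the Tate conjecture. \emph{Compositio
Math.} 117.

Milne, J. S. 2002. Polarizations and Grothendieck's standard conjectures.
\emph{Ann. of Math.} 155.

Milne, J. S. 2020. Grothendieck's standard conjecture of Lefschetz type over
finite fields. arXiv:2011.06563.

Milne, J. S. 2026. On the Hodge, Tate, and standard conjectures for abelian
varieties. arXiv:2612.32557.

Morita, Y. 1975. On potential good reduction of abelian varieties. \emph{J.
Fac. Sci. Univ. Tokyo} 22.

Mumford, D. 1965. \emph{Geometric invariant theory}. Springer.

OpenAI 2026. The rational Hodge conjecture for CM abelian varieties. Preprint,
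\texttt{github.com/openai/math}.

Pohlmann, H. 1968. Algebraic cycles on abelian varieties of complex
multiplication type. \emph{Ann. of Math.} 88.

Tate, J. 1966. Endomorphisms of abelian varieties over finite fields.
\emph{Invent. Math.} 2.

Tate, J. 1968. Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps
fini (d'apr\`es T. Honda). \emph{S\'eminaire Bourbaki}, expos\'e 352.

Vasiu, A. 2008. Projective integral models of Shimura varieties of Hodge type
with compact factors. \emph{J. Reine Angew. Math.} 618.

\endgroup
\end{document}
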